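\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}} \newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}} \newcommand{\bG}{\mathbb{G}}
\newcommand{\bB}{\mathbb{B}} \newcommand{\gu}{\mathfrak{u}}
\newcommand{\ga}{\mathfrak{a}} \newcommand{\id}{\mathbf{1}}
\newcommand{\tM}{\tilde{M}} \newcommand{\tL}{\tilde{L}}
\DeclareMathOperator{\rk}{rk} \DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{ADHM equations, \\ almost representations \\ and 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is rank-stable if complex matrices satisfying its relations up to
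errors of small rank can always be turned into a representation by
perturbations of small rank. We prove that the fundamental group of a closed
orientable 3-manifold is rank-stable if and only if it is virtually free.
We also show that stability fails for all nontrivial knot groups, for the
groups $F_k\rtimes\Z$ with $k\geq2$, and for all polycyclic groups of Hirsch
length at least three.
\end{abstract}

\tableofcontents

\section*{Introduction}

The normalized rank $\rk(A-B)/n$ is a bi-invariant metric on $GL(n,\C)$, the
linear analogue of the Hamming distance between permutations. It underlies the
linear sofic groups of Arzhantseva and P\u{a}unescu \cite{AP2}. The stability
problem for this metric (see \cite{AP1,EG,BBG}) asks for which groups every
approximate solution of the defining relations is close to an exact solution.

Elek and Grabowski \cite{EG} showed that almost commuting unitary or
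self-adjoint matrices are close in rank to commuting ones, and Bauer, Blachar
and Greenfeld \cite{BBG} studied the problem for associative and Lie algebras.
More is known for permutations. In that setting polycyclic groups are stable
\cite{BLT} and surface groups are flexibly stable \cite{LLM}, while Ioana
\cite{Io} used spectral gaps to prove that $F_2\times\Z$ is unstable. We are
not aware of any earlier result on the rank stability of hyperbolic 3-manifold
groups.

In this paper we solve the problem for all closed orientable 3-manifolds:
{\em the fundamental group is rank-stable if and only if it is virtually free}
(Theorem \ref{main}). The negative half is proved in a strong form. The
approximate solutions that we construct cannot be corrected even after adding
a direct summand of arbitrary finite dimension. The same conclusion holds for
nontrivial knot groups, for the groups $F_k\rtimes\Z$ with $k\geq2$, for braid
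groups on at least three strands, and for polycyclic groups of Hirsch length
at least three.

There are three sections and two appendices. In Section 1 we start from a
solution of the Atiyah--Drinfeld--Hitchin--Manin (ADHM) equation and construct
seven matrices which have no almost invariant subspace of intermediate
dimension, but almost commute with a matrix all of whose eigenspaces are small.
This violates an approximate form of Schur's lemma. In Section 2 we encode these
matrices in a module over a finite-dimensional commutative algebra,
equivariantly for the triangular subgroup of $GL(2,\C)$. The equivariance lets
us accommodate an arbitrary monodromy, and gives a criterion for instability
that applies to mapping tori (Theorem \ref{criterion}). In Section 3 we combine
the criterion with the virtual fibering theorems, treat graph manifolds by a
separate covering argument, and derive the applications to other groups. The
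appendices contain a convexity lemma and two algebraic facts.

Several ingredients have well-known antecedents. Spectral gaps appear as an
obstruction to stability in \cite{Io}, and the passage from property (T) to
expansion of subspaces is due to Lubotzky and Zelmanov \cite{LZ}. Encoding
linear algebra problems in modules over $\C[y,z]$ goes back to Gelfand and
Ponomarev \cite{GP}. The use of clock and shift matrices in Section
\ref{graph} is modeled on the examples of Kazhdan and Voiculescu \cite{Ka,Vo}.


\section{ADHM equations}

All vector spaces are complex, and all representations are finite-dimensional
unless stated otherwise. Fix a prime $p\geq7$ and put
$$ N=p-2, \qquad m=p^2+p+1, \qquad n=Nm . $$

\subsection{A solution with framing of rank two}

The ADHM equation \cite{ADHM} is $[B_1,B_2]+\mathbf{i}\mathbf{j}=0$, where
$B_1,B_2\in{\rm End}(\C^N)$, $\mathbf{i}:\C^r\to\C^N$ and
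$\mathbf{j}:\C^N\to\C^r$. For $r$ small, a solution is a pair of matrices that
almost commute. We need one in which $B_2$ is as far as possible from
preserving the sums of eigenspaces of $B_1$.

\begin{proposition} \label{adhm}
There is a solution with $r=2$ and $B_1={\rm diag}(1,2,\dots,N)$ such that,
for every $I\subset\{1,\dots,N\}$, the submatrix of $B_2$ with columns in $I$
and rows outside $I$ has rank $\min(|I|,N-|I|)$.
\end{proposition}
\begin{proof}
For $a\in\C^N$, let $B_2$ have zero diagonal and entries $(a_i-a_j)/(i-j)$ for
$i\neq j$. Then $[B_1,B_2]=(a_i-a_j)_{i,j}$ has rank at most 2. If $a$ is the
indicator function of the complement of $I$, the submatrix in question is the
Cauchy matrix $(1/(i-j))$, which has maximal rank. Each $I$ therefore imposes a
nonempty Zariski open condition on $a$, and a general $a$ satisfies all of
them.
\end{proof}

\subsection{Unitary blocks}

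For a character $\psi$ of $\F_p^\times$, let $U_\psi$ be the space of functions
$f$ on $\F_p^3\setminus\{0\}$ with $f(cv)=\psi(c)f(v)$. It is a unitary
representation of $SL(3,\Z)$ of dimension $m$.

The $N$ representations with $\psi\neq1$ are irreducible and pairwise
inequivalent. Indeed, $SL(3,\Z)$ maps onto $SL(3,\F_p)$, which has $p$ orbits on
pairs of nonzero vectors. So the commutant of the permutation representation on
$\F_p^3\setminus\{0\}$ has dimension $p$. On the other hand, this representation
is a sum of $p$ nonzero subrepresentations: the $U_\psi$ with $\psi\neq1$, the
constants, and the complement of the constants in the space attached to
$\psi=1$.

Number these $N$ representations, identify each of them unitarily with $\C^m$,
and let $V=\C^N\otimes\C^m$ be their sum. We write $\Pi_i$ for the projection
onto the $i$-th block, and $V_I$ for the sum of the blocks with $i\in I$. Let
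$A_1,\dots,A_6$ be the operators by which the six elementary generators of
$SL(3,\Z)$ act on $V$, and set
$$ X=B_1\otimes\id, \qquad A_7=B_2\otimes\id . $$
Then
\begin{equation} \label{comm}
[X,A_a]=0 \quad (1\leq a\leq6), \qquad \rk[X,A_7]\leq2m .
\end{equation}
For every integer $k\neq0$, the eigenspaces of $X^k$ have dimension $m$.

The group $SL(3,\Z)$ has property (T) \cite{BHV}. Thus there is an absolute
constant $\eta>0$ such that, in any unitary representation, a vector $\xi$
orthogonal to the invariant vectors is moved by at least $\eta\|\xi\|$ by one of
the six generators. We apply this to the conjugation action on ${\rm End}(V)$
with the Hilbert--Schmidt norm. Its invariants are spanned by the $\Pi_i$, so
every $P\in{\rm End}(V)$ satisfies
\begin{equation} \label{gap}
\eta\,\Big\|P-\sum_i\frac{\Tr(\Pi_iP)}{m}\,\Pi_i\Big\|
\leq\max_{a\leq6}\|A_aPA_a^{-1}-P\| .
\end{equation}

\subsection{Expansion}

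Inequality (\ref{gap}) controls a norm, whereas we need to control ranks. We
get from one to the other by applying it to all rescalings of a given subspace.

\begin{theorem} \label{expansion}
There is a constant $\kappa>0$, independent of $p$, such that every subspace
$W\subset V$ satisfies
$$ \max_{a\leq7}\ \dim\big((W+A_aW)/W\big)\ \geq\
\kappa\,\min(\dim W,\ n-\dim W) . $$
\end{theorem}
\begin{proof}
Let $b$ denote the left hand side, and put $w=\dim W$ and $K=2/\eta^2$. For
$s\in\R^N$, let $P_s$ be the orthogonal projection onto $D_sW$, where
$D_s=\exp(\sum s_i\Pi_i)$. Define $q(s)\in[0,m]^N$ by $q_i(s)=\Tr(\Pi_iP_s)$.

For $a\leq6$ the unitary operator $A_a$ commutes with $D_s$. Hence
$(\id-P_s)A_aP_s$ is a contraction of rank at most $b$, and
$$ \|A_aP_sA_a^{-1}-P_s\|^2=2\,\|(\id-P_s)A_aP_s\|^2\leq2b . $$
Now (\ref{gap}) gives $\sum_iq_i(1-q_i/m)\leq Kb$ for $q=q(s)$. Setting
$\ell(x)=\min(x,m-x)$, we obtain
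\begin{equation} \label{ell}
\sum_i\ell(q_i)\leq2Kb .
\end{equation}
By Proposition \ref{convex} in Appendix \ref{appA}, the closure $\Delta$ of
$\{q(s)\}$ is convex, and
\begin{equation} \label{min}
\min_{q\in\Delta}\ \sum_{i\in I}q_i=\dim(W\cap V_I)
\end{equation}
for all $I$. Inequality (\ref{ell}) holds on $\Delta$ by continuity. For
$x,x'\in[0,m]$ we have $|x-x'|\leq2\ell((x+x')/2)$. Applying (\ref{ell}) at a
midpoint, we see that any two points of $\Delta$ are at $\ell^1$-distance at
most $4Kb$.

Choose $q\in\Delta$ and put $I=\{i : q_i\geq m/2\}$. By (\ref{ell}), $q$ is
within $\ell^1$-distance $2Kb$ of $m$ times the indicator function of $I$. Since
$\sum q_i=w$, this and (\ref{min}) give
$$ |w-\dim V_I|\leq2Kb, \qquad \dim(W\cap V_I)\geq\dim V_I-6Kb . $$
Thus $W\cap V_I$ has codimension at most $6Kb$ in $V_I$ and at most $8Kb$ in
$W$. It follows that
$$ \dim\big((V_I+A_7V_I)/V_I\big)\leq b+14Kb . $$
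By Proposition \ref{adhm}, the left hand side equals
$\min(\dim V_I,n-\dim V_I)$, which is at least $\min(w,n-w)-2Kb$. We may
therefore take $\kappa=1/(16K+1)$.
\end{proof}

We shall use this theorem in terms of a configuration of subspaces. Let
$L=V\oplus V$, and define injections $\epsilon_1,\dots,\epsilon_{10}:V\to L$ by
$$ \epsilon_a(v)=(v,A_av)\ \ (a\leq7), \quad \epsilon_8(v)=(v,v), \quad
\epsilon_9(v)=(v,0), \quad \epsilon_{10}(v)=(0,v) . $$
Let $L_i$ be the image of $\epsilon_i$.

\begin{corollary} \label{schur}
Let $Y=\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)\in{\rm End}(L)$.
Suppose that, for each $i$, the operator $Y$ maps a subspace of codimension at
most $e$ in $L_i$ into $L_i$. Then $\min(\rk P,\,n-\rk P)\leq6e/\kappa$.
\end{corollary}
\begin{proof}
The conditions for $i=9,10$ give $\rk R\leq e$ and $\rk Q\leq e$. The condition
for the graph of an operator $A$ says that $R+SA-A(P+QA)$ has rank at most $e$,
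whence $\rk(SA-AP)\leq3e$. Taking $A=\id$ and then $A=A_a$, we find that
$\rk[P,A_a]\leq6e$. Now apply Theorem \ref{expansion} to the image of $P$.
\end{proof}


\section{Almost representations}

\subsection{Stability and strong instability}

All groups called $G$ or $\Gamma$ below are countable.

\begin{definition}
An {\em almost representation} of $G$ is a sequence of maps
$\rho_\nu:G\to GL(M_\nu)$, with $0<\dim M_\nu<\infty$, such that
$$ \rk\big(\rho_\nu(gh)-\rho_\nu(g)\rho_\nu(h)\big)=o(\dim M_\nu)
\qquad\text{for all } g,h\in G . $$
\begin{enumerate}
\item $G$ is {\em rank-stable} if for every almost representation there are
representations $\pi_\nu:G\to GL(M_\nu)$ with
$\rk(\pi_\nu(g)-\rho_\nu(g))=o(\dim M_\nu)$ for all $g$.
\item An almost representation is a {\em summand} if there are representations
$\pi_\nu:G\to GL(\tM_\nu)$, of any finite dimensions, and linear maps
$\iota_\nu:M_\nu\to\tM_\nu$, $\sigma_\nu:\tM_\nu\to M_\nu$ such that, for each
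$g$, the three maps
\begin{equation} \label{three}
\sigma_\nu\iota_\nu-\id, \qquad \pi_\nu(g)\iota_\nu-\iota_\nu\rho_\nu(g),
\qquad \sigma_\nu\pi_\nu(g)-\rho_\nu(g)\sigma_\nu
\end{equation}
have rank $o(\dim M_\nu)$.
\item $G$ is {\em strongly unstable} if it has an almost representation which
is not a summand.
\end{enumerate}
\end{definition}

For a finitely presented group, invertible matrices that satisfy the relations
up to rank $o(\dim M_\nu)$ determine an almost representation, once a word has
been chosen for each element. A strongly unstable group is not rank-stable. Nor
is it stable in the flexible sense, in which the dimension may be changed by
$o(\dim M_\nu)$. We drop the index $\nu$ from now on.

\begin{proposition} \label{perm}
Let $G$ be a subgroup of finite index in $\Gamma$, or a retract of $\Gamma$. If
$G$ is strongly unstable, then so is $\Gamma$.
\end{proposition}
\begin{proof}
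Let $\rho$ be an almost representation of $G$ on $M$ which is not a summand. In
the case of a retract, compose $\rho$ with the retraction.

In the case of finite index, choose representatives $s$ of $\Gamma/G$,
including $1$, and write $\gamma s=s'c(\gamma,s)$ with $c(\gamma,s)\in G$. Let
$\rho'(\gamma)$ act on $\bigoplus_sM$ by mapping the copy $s$ to the copy $s'$
through $\rho(c(\gamma,s))$. The cocycle identity shows that $\rho'$ is an
almost representation. The inclusion of the copy $s=1$ and the projection onto
it intertwine $\rho$ and $\rho'|_G$ exactly. So if $\rho'$ were a summand,
$\rho$ would be one too.
\end{proof}

\subsection{From subspaces to modules}

Let $B=\C[y,z]/(y,z)^{22}$ and $\gu=\C y\oplus\C z$. Let $\bB\subset GL(\gu)$ be
the group of substitutions
$$ y\mapsto\alpha y+\beta z, \qquad z\mapsto\delta z, $$
and put $\bG=\gu\rtimes\bB$. This group acts linearly on $B$: an element
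$v\in\gu$ acts as multiplication by $\exp v$, and $\bB$ acts by algebra
automorphisms. Let $\omega$ be the character $\alpha^{21}$ of $\bG$.

For $1\leq i\leq10$, consider the ideal
$$ J_i=(y^{10+i}z,\ y^{11-i}z^2,\ z^3)\subset B . $$
These ideals have the following three properties.
\begin{itemize}
\item[(a)] $J_i$ is $\bG$-invariant. Indeed, its set of monomials is closed
under $y^az^b\mapsto y^{a-1}z^{b+1}$.
\item[(b)] $J_i$ contains every monomial of degree 21 except $y^{21}$. Hence
$y^{21}$ spans a line in $E_i=B/J_i$, on which $\bG$ acts by $\omega$.
\item[(c)] $J_i\not\subset J_k+(y^{21})$ for $i\neq k$. This is shown by
$y^{10+i}z$ if $i<k$, and by $y^{11-i}z^2$ if $i>k$.
\end{itemize}

Let $y$ and $z$ act on $L$ by zero, and let $\bG$ act on $L$ by $\omega$. Define
$$ M=\Big(L\oplus\bigoplus_{i=1}^{10}V\otimes E_i\Big)\Big/
\big\langle\, v\otimes y^{21}-\epsilon_i(v)\ :\ v\in V,\ 1\leq i\leq10\,\big\rangle, $$
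where $v\otimes y^{21}$ is taken in the $i$-th summand. By (a) and (b), $M$ is a
$B$-module and carries a representation $\tau$ of $\bG$, in which $v\in\gu$ acts
as $\exp v$. If $E_i^\circ\subset E_i$ is the span of the monomials other than
$y^{21}$, then as a vector space
\begin{equation} \label{split}
M=L\oplus\bigoplus_iV\otimes E_i^\circ .
\end{equation}
Each $E_i^\circ$ has dimension 42, so $\dim M=422\,n$. We write $M[J]$ for the
subspace annihilated by an ideal $J$.

\begin{proposition} \label{recover}
$y^{21}M[J_i]=L_i$ for each $i$.
\end{proposition}
\begin{proof}
The element $v\otimes1\in V\otimes E_i$ is annihilated by $J_i$, and $y^{21}$
sends it to $\epsilon_i(v)$.

Conversely, let $\xi\in M[J_i]$, and let $v_k\in V$ be the coefficient of
$1\in E_k^\circ$ in $\xi$. We have
$M/L=\bigoplus_kV\otimes B/(J_k+(y^{21}))$. If $v_k\neq0$, a suitable linear form
on $V$ sends the $k$-th component of $\xi$ to a unit of $B/(J_k+(y^{21}))$ which
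is annihilated by $J_i$. By (c), this forces $k=i$. Therefore
$y^{21}\xi=\sum_k\epsilon_k(v_k)=\epsilon_i(v_i)$.
\end{proof}

Using (\ref{split}), let $\hat X\in GL(M)$ act by $X\oplus X$ on $L$ and by
$X\otimes\id$ on the other summands.

\begin{proposition} \label{almost}
For any homomorphisms $\theta:G\to\bG$ and $\chi:G\to\Z$, the maps
\begin{equation} \label{rho}
\rho(g)=\tau(\theta(g))\,\hat X^{\chi(g)}
\end{equation}
form an almost representation of $G$ as $p\to\infty$.
\end{proposition}
\begin{proof}
For $\gamma\in\bG$, the commutator $[\tau(\gamma),\hat X]$ vanishes on $L$. It
sends $v\otimes u\in V\otimes E_i^\circ$ to a multiple of
$\epsilon_i(Xv)-(X\oplus X)\epsilon_i(v)$. By (\ref{comm}), its image lies in
$0\oplus{\rm Im}[X,A_7]$, so its rank is at most $2m$. Hence
$\rk(\rho(gh)-\rho(g)\rho(h))\leq2m|\chi(g)|$, and $m/\dim M=1/(422N)\to0$.
\end{proof}

\subsection{A criterion for instability}

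\begin{theorem} \label{criterion}
Let $\theta:G\to\bG$ and $\chi:G\to\Z$ be homomorphisms. Suppose that there are
a finitely generated subgroup $H\subset G$ and an element $t\in G$ such that:
\begin{enumerate}
\item $t^{-1}Ht\subset H$;
\item $\chi(H)=0$ and $\chi(t)\neq0$;
\item $\theta(H)$ is contained in $\gu$ and spans it over $\C$.
\end{enumerate}
Then $G$ is strongly unstable.
\end{theorem}
\begin{proof}
Let $\rho$ be given by (\ref{rho}), and fix a finite symmetric generating set of
$H$. Let $\pi$ be a representation of $G$ on $\tM$. Suppose that $\iota,\sigma$
are such that the maps (\ref{three}) have rank at most $e$ when $g$ is $t$ or one
of the generators. We will show that $e\geq cn$, with $c>0$ independent of $p$,
$\pi$, $\iota$ and $\sigma$. The constants implicit in $O(e)$ are also
independent of these data.

{\em Step 1: invariant subspaces of $\tM$.} The assignment
$h\mapsto\exp\theta(h)$ defines an algebra homomorphism $\phi:\C[H]\to B$. It is
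surjective by the third hypothesis, because its image contains elements of the
nilpotent ideal $(y,z)$ that span $(y,z)/(y,z)^2$. The restriction $\rho|_H$ is
a true representation, in which $\C[H]$ acts through $\phi$.

Put $\ga_i=\phi^{-1}(J_i)$, and choose $u\in\C[H]$ with $\phi(u)=y^{21}$. If
$\gamma\in\bB$ is the linear part of $\theta(t)$, then
$\phi(t^{-1}at)=\gamma^{-1}\phi(a)$ for $a\in\C[H]$. With
$\omega_0=\omega(\gamma)$, properties (a) and (b) give
$$ t^{-1}\ga_it\subset\ga_i, \qquad t^{-1}ut-\omega_0^{-1}u\in\ga_i . $$
Let $T=\pi(t)$. The first relation shows that $T$ preserves $\tM[\ga_i]$. The
second shows that $T\pi(u)=\omega_0\pi(u)T$ on that subspace. Consequently $T$
preserves each of the ten subspaces
$$ \tL_i=\pi(u)\,\tM[\ga_i] . $$

{\em Step 2: comparison with $L_i$.} By Proposition \ref{fg} in Appendix
\ref{appB}, $\ga_i$ has a finite set of generators as a left ideal. For $a$ equal
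to $u$ or to one of these generators, the maps $\pi(a)\iota-\iota\rho(a)$ and
$\sigma\pi(a)-\rho(a)\sigma$ have rank $O(e)$. Hence, on a subspace of
codimension $O(e)$ in $M[\ga_i]$, the map $\iota$ takes values in $\tM[\ga_i]$
and commutes with $u$. By Proposition \ref{recover}, $\iota$ maps a subspace of
codimension $O(e)$ in $L_i$ into $\tL_i$. In the same way, $\sigma$ maps a
subspace of codimension $O(e)$ in $\tL_i$ into $L_i$.

For a polynomial $f\in\C[x]$, let $Y_f\in{\rm End}(L)$ be the restriction of
$\sigma f(T)\iota$ to $L$, followed by the projection $M\to L$ given by
(\ref{split}). Let $P_f\in{\rm End}(V)$ be its upper left block. Since $f(T)$
preserves $\tL_i$, the operator $Y_f$ maps a subspace of codimension $O(e)$ in
$L_i$ into $L_i$. Corollary \ref{schur} then gives
\begin{equation} \label{dich}
\min(\rk P_f,\ n-\rk P_f)=O(e), \qquad \text{uniformly in } f .
\end{equation}

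{\em Step 3: a polynomial of intermediate rank.} For $\mu\in\C$, the difference
$$ \sigma f(T)(T-\mu)\iota-\sigma f(T)\iota\,(\rho(t)-\mu)
=\sigma f(T)\big(T\iota-\iota\rho(t)\big) $$
has rank at most $e$. The operator $\rho(t)$ preserves $L$, and acts on each
copy of $V$ by $\omega_0X^{\chi(t)}$. Thus $P_{(x-\mu)f}$ differs from
$P_f(\omega_0X^{\chi(t)}-\mu)$ by a map of rank at most $e$. Since the
eigenspaces of $X^{\chi(t)}$ have dimension $m$,
$$ \rk P_{(x-\mu)f}\ \geq\ \rk P_f-m-e . $$
We may assume that $e\leq n/10$, so that $\rk P_1\geq n-e>n/2$. Starting from
$f=1$, multiply successively by the linear factors of the characteristic
polynomial of $T$. At the end $P_f=0$. The first $f$ for which $\rk P_f\leq n/2$
satisfies $\rk P_f\geq n/2-m-e\geq n/5$, because $N\geq5$. By (\ref{dich}),
$n=O(e)$, as required.
\end{proof}

\begin{corollary} \label{commuting}
Let $G$ be finitely generated. Suppose that $t\in G$ commutes with $a,b\in G$,
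and that the classes of $a,b,t$ in $H_1(G;\Q)$ are linearly independent. Then
$G$ is strongly unstable.
\end{corollary}
\begin{proof}
Take $H=\langle a,b\rangle$. By independence there are homomorphisms
$\theta:G\to\gu$ with $\theta(a)=y$, $\theta(b)=z$, and $\chi:G\to\Z$ with
$\chi(a)=\chi(b)=0$, $\chi(t)\neq0$.
\end{proof}

\begin{corollary} \label{torus}
If $H$ is finitely generated and $b_1(H)\geq2$, then every semidirect product
$H\rtimes\Z$ is strongly unstable.
\end{corollary}
\begin{proof}
Let $\chi$ be the projection to $\Z=\langle t\rangle$. Triangularizing the action
of $t$ on $H_1(H;\C)$, we find a two-dimensional equivariant quotient with an
invariant line. Identify it with $\gu$ so that this line is $\C z$. The resulting
maps $H\to\gu$ and $\Z\to\bB$ define $\theta$.
\end{proof}


\section{3-manifold groups}

Manifolds are connected unless stated otherwise. By Proposition \ref{perm}, we
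may pass to a finite cover when proving strong instability.

\subsection{Virtually fibered manifolds}

We use the following consequence of geometrization and of the work of Agol, Wise
and Przytycki--Wise \cite{Ag,Wi,PW}; see also \cite{AFW}. {\em A compact
orientable aspherical 3-manifold, with empty or toroidal boundary, has a finite
cover that fibers over the circle, unless it is a closed graph manifold.} Here
Seifert manifolds and Sol manifolds are counted as graph manifolds.

\begin{proposition} \label{fibered}
Let $Y$ be a compact orientable 3-manifold with a finite cover that fibers over
the circle. Then $\pi_1Y$ is strongly unstable, unless it is virtually abelian
of rank at most 2.
\end{proposition}
\begin{proof}
The cover has fundamental group $\pi_1F\rtimes\Z$, where $F$ is a compact
connected orientable surface. If $b_1(F)\geq2$, Corollary \ref{torus} applies.
Otherwise $\pi_1F$ is trivial or infinite cyclic.
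\end{proof}

In particular, the groups of all finite volume hyperbolic 3-manifolds and of all
nontrivial knots are strongly unstable.

\subsection{Graph manifolds} \label{graph}

A closed graph manifold need not be virtually fibered. We therefore test it
against a second almost representation. If that one is a summand, we obtain a
true representation whose eigenvalues prescribe a finite cover to which
Corollary \ref{commuting} applies.

\begin{proposition} \label{graphprop}
The fundamental group of a closed orientable aspherical graph manifold $Y$ is
strongly unstable.
\end{proposition}
\begin{proof}
If $Y$ is finitely covered by a torus bundle, use Corollary \ref{torus}.
Otherwise, after passing to a finite cover, we can assume that:
\begin{itemize}
\item $Y$ is obtained by gluing pieces $\Sigma_v\times S^1$ along tori $T_j$,
where each $\Sigma_v$ is an oriented surface of positive genus with nonempty
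boundary;
\item each $\pi_1T_j$ has a character $\psi_j$, with values in $\R_{>0}$, that
takes the value 2 on the oriented fibers of the pieces on both sides.
\end{itemize}
Indeed, if $Y$ is Seifert, it is covered by an oriented circle bundle over a
surface of genus at least 2, and we cut along the torus over an essential
separating curve. If $Y$ is not Seifert, it has a finite cover whose JSJ pieces
are products of the stated form \cite{KL}. Fibers on the two sides of a JSJ torus
are linearly independent in its fundamental group, so $\psi_j$ exists.

The group $G_v=\pi_1(\Sigma_v\times S^1)$ is generated by the central fiber
$z_v$, handle generators $a_{v,i},b_{v,i}$ and boundary curves $d_{v,l}$, with the
relation
\begin{equation} \label{surf}
\prod_i[a_{v,i},b_{v,i}]=\prod_ld_{v,l} ,
\end{equation}
in which the brackets denote group commutators. The group $\pi_1Y$ is obtained
from the $G_v$ by adding stable letters and the relations that identify boundary
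tori.

We assign $\nu\times\nu$ matrices to these generators. To $z_v$ and $d_{v,l}$ we
assign the scalars given by the characters $\psi_j$; in particular $z_v\mapsto2$.
Let $q_v$ be the resulting value of the right hand side of (\ref{surf}). To
$a_{v,1}$ we assign ${\rm diag}(1,q_v,\dots,q_v^{\nu-1})$, and to $b_{v,1}$ the
cyclic shift $e_i\mapsto e_{i+1}$. All remaining generators go to the identity.
Then (\ref{surf}) holds up to rank one, and the other relations hold exactly. As
$\nu\to\infty$ we obtain an almost representation of $\pi_1Y$.

If it is not a summand, we are done. So suppose that it is, and fix a piece
$v_0$. In the notation of (\ref{three}), $(\pi(z_{v_0})-2)\iota$ has rank
$o(\nu)$, while $\iota$ has rank $\nu-o(\nu)$. Hence there is a representation
$\pi$ of $\pi_1Y$, of some dimension $k$, for which 2 is an eigenvalue of
$\pi(z_{v_0})$.

For each $T_j$, list the $k$ characters that occur in a triangularization of
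$\pi|_{\pi_1T_j}$. For each eigenvalue $\lambda$ of $\pi(z_v)$, let
$k_{v,\lambda}$ be the dimension of its generalized eigenspace. On each boundary
torus of the piece $v$, exactly $k_{v,\lambda}$ entries of the list take the value
$\lambda$ on $z_v$. The generalized eigenspace is $G_v$-invariant, and taking
determinants on it in (\ref{surf}) gives
\begin{equation} \label{det}
\sum_l\ \sum_{\psi:\ \psi(z_v)=\lambda}\log|\psi(d_{v,l})|=0 .
\end{equation}
The inner sum runs over the list of the torus containing $d_{v,l}$.

Let $\Sigma_{v,\lambda}\to\Sigma_v$ be the connected cyclic cover of degree
$k_{v,\lambda}$ defined by sending $a_{v,1}$ to 1 and the other generators to 0.
Every boundary torus of $\Sigma_v\times S^1$ has $k_{v,\lambda}$ lifts to
$\Sigma_{v,\lambda}\times S^1$, each of degree one. Label them bijectively by the
entries $\psi$ of the list for which $\psi(z_v)=\lambda$. As $\lambda$ varies, each
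side of $T_j$ acquires $k$ lifts, labeled by the whole list. Gluing lifts with the
same label gives a $k$-sheeted cover $\hat Y\to Y$, possibly disconnected.

By (\ref{det}), the piece $\Sigma_{v,\lambda}\times S^1$ carries a real first
cohomology class which takes the value $\log|\lambda|$ on the fiber and restricts
to $\log|\psi|$ on the boundary torus labeled $\psi$. By the Mayer--Vietoris
sequence, these classes extend to a class on $\hat Y$. So the fiber $t$ of the
piece $\Sigma_{v_0,2}\times S^1$ is nonzero in $H_1(\hat Y;\Q)$. Replace $\hat Y$
by the component containing this piece.

Choose a one-holed torus $F$ in the interior of $\Sigma_{v_0,2}$, and let $a,b$ be
generators of $\pi_1F$. They commute with $t$. Projecting $F\times S^1$ to $F$ and
collapsing the rest of $\hat Y$ defines a map to the torus $F/\partial F$, which
kills $t$ and sends $a,b$ to a basis. Thus $a,b,t$ are linearly independent in
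$H_1(\hat Y;\Q)$. Corollary \ref{commuting} and Proposition \ref{perm} complete the
proof.
\end{proof}

\subsection{The classification}

We can now prove our main result.

\begin{theorem} \label{main}
The fundamental group of every closed aspherical 3-manifold is strongly
unstable. For a closed orientable 3-manifold $Y$, the following are equivalent:
\begin{enumerate}
\item $\pi_1Y$ is rank-stable;
\item $\pi_1Y$ is not strongly unstable;
\item $\pi_1Y$ is virtually free.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first statement, pass to an orientable cover. Its group has cohomological
dimension 3, so it is not virtually abelian of rank at most 2. Hence Proposition
\ref{fibered} or Proposition \ref{graphprop} applies.

By the prime decomposition and the sphere theorem, $\pi_1Y$ is a free product of
finitely many groups, each of which is finite, infinite cyclic, or the group of a
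closed aspherical 3-manifold. If a factor of the last kind occurs, then $\pi_1Y$
is not virtually free. That factor is a retract, so $\pi_1Y$ is strongly unstable
by Proposition \ref{perm}.

Otherwise $\pi_1Y$ is virtually free, and we must show that it is rank-stable. An
almost representation of a free product can be corrected on each factor
separately, and the case of $\Z$ is clear. For a finite group, the subspace
$$ \{v\in M\ :\ \rho(g)\rho(h)v=\rho(gh)v\ \text{ for all } g,h\} $$
has codimension $o(\dim M)$. It is invariant under every $\rho(g)$, and so carries
a true representation. We extend this by the trivial representation on a
complement.
\end{proof}

\subsection{Other groups}

Recall that a group is RFRS if it has a descending chain $G=G_0\supset G_1\supset
\cdots$ of normal subgroups of finite index, with trivial intersection, such that
$G_{i+1}$ contains $K_i=\ker(G_i\to H_1(G_i;\Q))$.

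\begin{theorem} \label{others}
The following groups are strongly unstable:
\begin{enumerate}
\item every semidirect product $F_k\rtimes\Z$, with $F_k$ free of finite rank
$k\geq2$;
\item every finitely generated right-angled Artin group which is not a free
product of copies of $\Z$ and $\Z^2$;
\item the braid group on $k\geq3$ strands;
\item every virtually polycyclic group of Hirsch length at least 3;
\item every finitely generated virtually RFRS group with vanishing first
$\ell^2$-Betti number, unless it is virtually abelian of rank at most 2.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item is a case of Corollary \ref{torus}. In the second, the defining
graph has a vertex $t$ with two distinct neighbors $a,b$, and Corollary
\ref{commuting} applies. For the third, pass to the pure braid group. Its first
homology has a basis consisting of $\binom{k}{2}\geq3$ standard generators, and
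the class of the central full twist $t$ is their sum. Take two of these generators
as $a$ and $b$. The fourth item follows from Theorem \ref{criterion} and
Proposition \ref{poly} in Appendix \ref{appB}.

For the fifth, we use Kielak's theorem \cite{Ki}: an infinite finitely generated
virtually RFRS group with vanishing first $\ell^2$-Betti number has a subgroup $G$
of finite index that maps onto $\Z$ with finitely generated kernel. This property
passes to subgroups of finite index, so we can take $G$ to be RFRS, with chain
$(G_i)$. If $b_1(G_i)\geq3$ for some $i$, then $G_i=H\rtimes\Z$ with $H$ finitely
generated and $b_1(H)\geq2$, and Corollary \ref{torus} applies. Otherwise the
surjections $H_1(G_{i+1};\Q)\to H_1(G_i;\Q)$ are isomorphisms for large $i$. Then
$K_{i+1}=K_i\cap G_{i+1}=K_i$ for large $i$, so $K_i$ is trivial and $G_i$ is
abelian of rank at most 2.
\end{proof}

\begin{remark} \rm
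Finite generation of $H$ cannot be omitted from Corollary \ref{torus}, since free
groups are rank-stable. The criterion does not apply to $\Z^2$ or to surface
groups, about which we make no claim. Our proof of Theorem \ref{expansion} uses
Hermitian metrics, and gives no information in positive characteristic.
\end{remark}


\appendix

\section{Rescalings of a subspace} \label{appA}

The following is a standard instance of convexity for the moment map of a torus
orbit; compare \cite{GGMS}. We keep the notation of the proof of Theorem
\ref{expansion}.

\begin{proposition} \label{convex}
The closure $\Delta$ of $\{q(s):s\in\R^N\}$ is a convex polytope and satisfies
(\ref{min}).
\end{proposition}
\begin{proof}
Let $\xi\in\Lambda^wV$ span $\Lambda^wW$. Write $\xi=\sum_\alpha\xi_\alpha$, where
$\xi_\alpha$ has degree $\alpha_i$ in the $i$-th block. This decomposition is
orthogonal. Let $\Delta'$ be the convex hull of the $\alpha$ with
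$\xi_\alpha\neq0$, and put
$$ \Phi(s)=\log\|(\Lambda^wD_s)\xi\|
=\frac12\log\sum_\alpha\|\xi_\alpha\|^2e^{2\langle\alpha,s\rangle} . $$
Differentiating the first expression in an orthonormal basis of $D_sW$ gives
$\nabla\Phi(s)=q(s)$. The second expression shows that $q(s)\in\Delta'$.

Let $E$ be the linear space parallel to the affine hull of $\Delta'$, and let $q$
be in the relative interior of $\Delta'$. The function
$\Phi(s)-\langle q,s\rangle$ is at least
$\max_\alpha\langle\alpha-q,s\rangle$ minus a constant, so it tends to infinity on
$E$. At a minimum on $E$, the vector $q(s)-q$ lies in $E$ and is orthogonal to
$E$. Hence $q=q(s)$, and $\Delta=\Delta'$.

Finally, the smallest value of $\sum_{i\in I}\alpha_i$ with $\xi_\alpha\neq0$ is
$w$ minus the rank of the projection $W\to V/V_I$. This equals $\dim(W\cap V_I)$.
\end{proof}

\section{Algebraic facts} \label{appB}

\begin{proposition} \label{fg}
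A left ideal $\ga$ of finite codimension in a finitely generated unital algebra
$R$ is finitely generated.
\end{proposition}
\begin{proof}
This is Schreier's argument. We may assume $\ga\neq R$. Write $R=C\oplus\ga$ with
$1\in C$, and let $x\mapsto\bar x$ be the projection to $C$. Let $\ga'\subset\ga$
be the left ideal generated by the elements $gc-\overline{gc}$, where $g$ runs over
the generators of $R$ and $c$ over a basis of $C$. Then $C+\ga'$ contains 1 and is
stable under left multiplication by the generators. So $C+\ga'=R$, and
$\ga'=\ga$.
\end{proof}

\begin{proposition} \label{poly}
A virtually polycyclic group of Hirsch length at least 3 has a subgroup of finite
index that satisfies the hypotheses of Theorem \ref{criterion}.
\end{proposition}
\begin{proof}
By theorems of Hirsch and Mal'cev \cite{Se}, there is a torsion-free subgroup $G$
of finite index with a nilpotent normal subgroup $H$ such that $A=G/H$ is free
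abelian. All subgroups of $G$ are finitely generated. Decompose $H_1(H;\C)$ into
generalized eigenspaces for $A$. Replacing $A$ by a subgroup of finite index, we
can assume that each character which occurs is trivial or of infinite order.

Suppose first that all these characters are trivial. The lower central quotients
of $H$, tensored with $\Q$, are quotients of tensor powers of $H_1(H;\Q)$, so $A$
acts unipotently on them. Since $H$ is torsion-free, $G$ is nilpotent. Write
$G=H'\rtimes\Z$. The nilpotent group $H'$ has Hirsch length at least 2, which
forces $b_1(H')\geq2$. The proof of Corollary \ref{torus} now supplies the
required data.

Suppose next that a character of infinite order occurs. Since $A$ preserves a
lattice, the product of all the characters, with multiplicities, has order at most
2. So the nontrivial characters have total multiplicity at least 2. Thus
$H_1(H;\C)$ has a two-dimensional equivariant quotient, with an invariant line,
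whose two characters are nontrivial. Identify this quotient with $\gu$ so that $A$
acts through $\bB$.

A group is never the union of two proper subgroups, so there is $a\in A$ such that
$a-1$ is invertible on $\gu$. As $a$ is central, it acts trivially on $H^2(A,\gu)$,
and this group therefore vanishes. The push-out of the extension $G$ along
$H\to\gu$ thus splits. This gives a homomorphism $\theta:G\to\gu\rtimes A\to\bG$
that extends the natural map $H\to\gu$. Take for $\chi$ any nonzero homomorphism
$G\to A\to\Z$, and for $t$ any element outside its kernel.
\end{proof}


\end{document}
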